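\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hessian equations with infinite mass]
{Hessian equations with infinite mass: the admissible growth
near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the right-hand side $\mu$ of the $k$-Hessian
equation may grow near the boundary of a smooth uniformly
$(k-1)$-convex domain in $\bR^{n}$. Let $M(t)$ be the mass lying
farther than $t$ from the boundary and let $\alpha=k-(n-1)/2$.
If $\alpha>1$, the optimal condition on $M$ for the solvability of the
Dirichlet problem is $\int_{0}^{1}M^{1/\alpha}dt<\infty$. For a measure
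concentrated in a nontangential cone this condition is both necessary
and sufficient. If $\alpha\leq1$, the largest admissible power of the
distance is the first one, as it is for Poisson's equation.
\end{abstract}

\maketitle

Gehring \cite{Ge} has recently shown that, for $k>n/2$, the Dirichlet
problem for the $k$-Hessian equation $\mu_{k}[u]=\mu$ in a domain
$\Omega\subset\bR^{n}$ can be solved for every finite measure $\mu$.
This removes a restriction on $\mu$ near $\partial\Omega$ from a
theorem of Trudinger and Wang \cite{TW1}. Measures of infinite mass
are admitted in \cite{Ge} when a subsolution is given in advance, which
leaves open how fast the mass may grow at the boundary. For Poisson's
equation the classical answer is $\int\rho\,d\mu<\infty$, where
$\rho(x)=\dist(x,\partial\Omega)$. We treat $2\leq k\leq n$ in smooth
uniformly $(k-1)$-convex domains. Put
$$
\alpha=k-\frac{n-1}{2},\qquad M_{\mu}(t)=\mu\{\rho>t\}.
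$$
We say that the equation is of {\em high order\/} if $\alpha>1$, that
is $2k>n+1$, and of {\em low order\/} otherwise.

For equations of high order we prove that a continuous solution
vanishing on $\partial\Omega$ exists as soon as
\begin{equation}\label{crit}
I(\mu):=\int_{0}^{\infty}M_{\mu}^{1/\alpha}(t)\,dt<\infty .
\end{equation}
No weaker condition on $M_{\mu}$ suffices, because the Hessian measure
of {\em every\/} nonpositive $k$-convex function satisfies \eqref{crit}
in each nontangential cone. For equations of low order our result is
less precise: we find the critical power of $\rho$, but not an exact
integral test. Together these results show that the condition
$\int\rho^{s}d\mu<\infty$ guarantees a nonpositive solution if and only
if $s\leq1$ or $s<\alpha$.

The closest earlier results concern the Monge--Amp\`ere equation,
$k=n$. In an arbitrary bounded convex domain the condition
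$\int\rho\,d\mu<\infty$ is sufficient. This is due to Lu and Zeriahi
and to L\^e (see Theorem 1.1 of \cite{Le} and the comments after it),
and the related weighted maximum principle goes back to Jerison
\cite{Je}. In a ball, Krylov \cite{Kr} proved estimates with the weight
$\rho^{s}$ for $s<(n+1)/2$ and described examples excluding
$s>(n+1)/2$. Condition \eqref{crit} is weaker than each of these
sufficient conditions.

For the complex Monge--Amp\`ere equation, Cegrell \cite{Ce} solved the
Dirichlet problem for measures integrating a negative plurisubharmonic
function. The sufficiency of $s=1$ below is a real version of that
result. It rests on an inequality of B\l ocki \cite{Bl} and is included
for completeness; what we add in the low order case is that $s=1$
cannot be exceeded. Uniqueness of discontinuous solutions is a separate
matter, for which we refer to \cite{Un}.

The scale that matters at distance $t$ from the boundary is an
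ellipsoid of thickness $t$ and of width between $t$ and $\sqrt t$.
Section \ref{sec1} gives two-sided estimates of Hessian measures in such
ellipsoids. Adding up solutions for separate layers, as in \cite{Kr},
would then lead to the condition
$\int(t^{\alpha}M_{\mu})^{1/k}dt/t<\infty$, which is more restrictive
than \eqref{crit}. In Section \ref{sec2} we show instead that a nearly
extremal solution is large only near boundedly many boundary points,
and we place at those points barriers adapted to $M_{\mu}$. The
converse is proved in Section \ref{sec3} by means of a Harnack
inequality at a boundary point of a ball. Section \ref{sec4} deals with
equations of low order.

Throughout, $2\leq k\leq n$, $x=(x',x_{n})$, $e_{1},\dots,e_{n}$ are
the basis vectors, and $B_{r}(x)$ is an open ball. Measures are
nonnegative and finite on compact subsets of their domain. Derivatives
in the direction $\xi$ are written $u_{\xi}$, $u_{\xi\xi}$. We identify
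symmetric matrices with quadratic forms in $\xi$. By $S_{j}(A)$ we mean
the $j$th elementary symmetric function of the eigenvalues of $A$, and
$$
\Gamma_{k}=\{A:S_{1}(A)>0,\dots,S_{k}(A)>0\},\qquad
A\succeq A'\ \Longleftrightarrow\ A-A'\in\bar\Gamma_{k}.
$$
An upper semicontinuous function $u:D\to[-\infty,\infty)$, not
identically $-\infty$ on any component of $D$, is {\em $k$-convex},
$u\in\Phi^{k}(D)$, if $D^{2}\varphi\succeq0$ at every finite local
maximum of $u-\varphi$, $\varphi\in C^{2}$. The domain $\Omega$ is
bounded, of class $C^{\infty}$, and uniformly $(k-1)$-convex: the
second fundamental form of $\partial\Omega$ lies in $\Gamma_{k-1}$.
Unless stated otherwise, $N$ and $c$ are positive constants depending
only on $n$, $k$, and $\Omega$.

We use the following known facts.

\smallskip
(A) (\cite{Ga}, \cite{CNS}) The set $\bar\Gamma_{k}$ is a convex cone
with interior $\Gamma_{k}$, and it contains all nonnegative matrices.
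The polarization of $S_{k}$ is nonnegative on $(\bar\Gamma_{k})^{k}$.
The restriction of a form in $\Gamma_{k}$ (in $\bar\Gamma_{k}$) to a
hyperplane lies in $\Gamma_{k-1}$ (in $\bar\Gamma_{k-1}$).

(B) (Theorems 1.1, 2.7, 3.1 and Lemmas 2.2--2.5 of \cite{TW2})
Functions in $\Phi^{k}$ are subharmonic, and continuous if $2k>n$. The
class is stable under sums, maxima, mollification, and
$L_{1,\rm loc}$-limits. The map $u\mapsto S_{k}(D^{2}u)\,dx$ extends to
a map $u\mapsto\mu_{k}[u]$ on $\Phi^{k}$ which takes
$L_{1,\rm loc}$-convergence into weak convergence. In particular,
$\mu_{k}[u+v]\geq\mu_{k}[u]+\mu_{k}[v]$. If $u\leq0$ in $B_{2r}(x)$,
then
\begin{equation}\label{local}
\mu_{k}[u](B_{r}(x))\leq Nr^{n-2k}
\Big(r^{-n}\int_{B_{2r}(x)}|u|\,dy\Big)^{k}\leq Nr^{n-2k}|u(x)|^{k}.
\end{equation}

(C) (Theorem 3.1 of \cite{TW1}) If $D$ is bounded,
$u,v\in\Phi^{k}(D)\cap C(\bar D)$, $\mu_{k}[u]\geq\mu_{k}[v]$ in $D$,
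and $u\leq v$ on $\partial D$, then $u\leq v$ in $D$.

(D) The problem $\mu_{k}[u]=\mu$ in $\Omega$, $u=0$ on
$\partial\Omega$, has a $k$-convex solution in $C^{\infty}(\bar\Omega)$
if $\mu$ has a strictly positive density in $C^{\infty}(\bar\Omega)$
(\cite{CNS}). It has a $k$-convex solution in $C(\bar\Omega)$ if $2k>n$
and $\mu$ has compact support (Theorem 1.2 of \cite{TW1}). We denote
the solution by $U\mu$.

(E) Let $D$ be bounded, $u\in\Phi^{k}(D)$, $W\in C^{2}(D)$, and
$D^{2}W\notin\Gamma_{k}$ at each point. If $\limsup(u-W)\leq0$ at
$\partial D$, then $u\leq W$. Indeed, otherwise
$u-W+\varepsilon|x|^{2}$ has an interior maximum for small
$\varepsilon>0$, and there $W_{\xi\xi}\succeq2\varepsilon|\xi|^{2}$.

\smallskip
We fix $\psi=-U(dx)$. By Hopf's lemma, $D\psi\ne0$ on $\partial\Omega$
and $c\rho\leq\psi\leq N\rho$. Since $-D^{2}\psi\in\Gamma_{k}$ on
$\bar\Omega$, we can also fix $\kappa>0$ such that
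\begin{equation}\label{kappa}
-\psi_{\xi\xi}\succeq4\kappa|\xi|^{2}\quad\text{in }\bar\Omega .
\end{equation}

\section{Hessian measures in thin ellipsoids}\label{sec1}

For $0<t\leq\ell$ put
$$
Q(x)=Q_{\ell,t}(x)=\frac{|x'|^{2}}{\ell^{2}}+\frac{x_{n}^{2}}{t^{2}},
\qquad E=E_{\ell,t}=\{Q<1\}.
$$
The constants in this section depend only on $n$ and $k$.

\begin{theorem}\label{thin}
Let $2k>n+1$.

(a) If $v\in\Phi^{k}(2E)$ and $v\leq0$, then
$$
t\ell^{2\alpha-2}\mu_{k}[v](\tfrac12E)\leq N|v(0)|^{k}.
$$

(b) Let $u$ be $k$-convex near $\bar E$, $\Psi\in C^{2}(\bar E)$,
$\lambda>0$, and $D^{2}\Psi\succeq\lambda D^{2}Q$ in $E$. If $u-\Psi$
attains its minimum over $\bar E$ at the origin, then
$$
\lambda^{k}\leq Nt\ell^{2\alpha-2}\mu_{k}[u](\bar E).
$$
\end{theorem}

The proof uses two lemmas. The first is a Harnack inequality whose
constant does not depend on $\ell/t$. This is where the condition
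$2k>n+1$ enters.

\begin{lemma}\label{harnack}
If $2k>n+1$, $v\in\Phi^{k}(2E)$, and $v\leq0$, then
$\sup_{E}|v|\leq N\inf_{E}|v|$.
\end{lemma}

Proof. In $\bR^{m}\setminus\{0\}$ we have
$S_{j}(D^{2}|x|^{2-m/j})=0$. Hence, if $2j>m$ and $w\leq0$ is
$j$-convex in $B_{R}(z)\subset\bR^{m}$, then (E) in the punctured ball
gives, as in \cite{TW2},
$$
|w(x)|\geq|w(z)|\big(1-(|x-z|/R)^{2-m/j}\big).
$$
Let $z\in E$. We apply this to $v$ in $B_{t}(z)\subset2E$. We also
apply it to the restriction of $v$ to the disc
$\{x_{n}=z_{n},|x'-z'|<\ell\}\subset2E$. This restriction is
$(k-1)$-convex by (A) and mollification, and $2(k-1)>n-1$. Thus
$|v(x)|\geq c|v(z)|$ whenever $x-z$ is vertical of length at most
$t/2$, or horizontal of length at most $\ell/2$. By passing through
the $x_{n}$-axis, one joins any two points of $E$ by eight such steps
within $E$. \qed

\smallskip
The second lemma is the real form of B\l ocki's inequality \cite{Bl}.
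It holds for all $k$.

\begin{lemma}\label{blocki}
Let $D$ be a smooth bounded domain and let
$u,v\in\Phi^{k}(D)\cap C^{\infty}(\bar D)$ vanish on $\partial D$. Then
$$
\int_{D}|u|^{k}S_{k}(D^{2}v)\,dx\leq
k!\,\sup_{D}|v|^{k-1}\int_{D}|v|S_{k}(D^{2}u)\,dx.
$$
\end{lemma}

Proof. Let $m_{j}$ be the polarization of $S_{k}$ evaluated at $j$
copies of $D^{2}u$ and $k-j$ copies of $D^{2}v$. For $j<k$, replace one
copy of $D^{2}v$ with $D^{2}w$ and call the result $L_{j}w$. The
coefficient matrix of $L_{j}$ is divergence free, and it is nonnegative
by (A). Since $u,v\leq0$,
$$
\int_{D}|u|^{k-j}m_{j}\,dx=\int_{D}vL_{j}(|u|^{k-j})\,dx
\leq(k-j)\int_{D}|v|\,|u|^{k-j-1}m_{j+1}\,dx .
$$
Use this for $j=0,\dots,k-1$, estimating $|v|$ by its supremum at all
steps but the last. \qed

\smallskip
{\bf Proof of Theorem \ref{thin}.} The volume $|E|$ is comparable to
$t\ell^{n-1}$, and $S_{k}(D^{2}Q)$ to $t^{-2}\ell^{2-2k}$. Therefore
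\begin{equation}\label{vol}
c\leq t\ell^{2\alpha-2}|E|S_{k}(D^{2}Q)\leq N.
\end{equation}

(a) We may assume that $S:=\sup_{E}|v|>0$. Put $q=2S(Q-7/8)$. The
function $\max(v,q)$ is $k$-convex, equals $v$ in $\frac12E$, and
equals $q$ near $\partial E$. Mollifying it and using the divergence
structure of $S_{k}$, we get
$\mu_{k}[v](\frac12E)\leq|E|S_{k}(D^{2}q)$. Now apply \eqref{vol} and
Lemma \ref{harnack}.

(b) The function $q=\Psi+u(0)-\Psi(0)+\lambda(1-Q)$ is $k$-convex in
$E$, and $q\leq u$ on $\partial E$. Let $u_{\varepsilon}\geq u$ be the
mollifications of $u$. Choose a smooth strictly positive $f$ on
$2\bar E$ with
$$
f\geq S_{k}(D^{2}u_{\varepsilon})\ \text{ in }E,\qquad
\int_{2E}f\,dx\leq\int_{E}S_{k}(D^{2}u_{\varepsilon})\,dx+\varepsilon .
$$
Let $w$ be the solution from (D) in $2E$ with density $f$. By (C),
$q+w\leq u_{\varepsilon}$ in $E$, so that
$|w(0)|\geq\lambda+u(0)-u_{\varepsilon}(0)$. Lemma \ref{harnack}, Lemma
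\ref{blocki} applied to $w$ and $Q-4$ in $2E$, and \eqref{vol} yield
$$
|w(0)|^{k}\leq Nt\ell^{2\alpha-2}\int_{2E}f\,dx .
$$
We finish by letting $\varepsilon\downarrow0$ and using weak
continuity. \qed

\section{Equations of high order in smooth domains}\label{sec2}

In this section and the next one $2k>n+1$.

\begin{theorem}\label{main}
If $I(\mu)<\infty$, then there is a unique
$u\in\Phi^{k}(\Omega)\cap C(\bar\Omega)$ such that $\mu_{k}[u]=\mu$ in
$\Omega$ and $u=0$ on $\partial\Omega$. Moreover,
\begin{equation}\label{mainest}
\sup_{\Omega}|u|\leq N\Big(\int_{0}^{\infty}M_{\mu}^{1/\alpha}(t)\,dt
\Big)^{\alpha/k}.
\end{equation}
\end{theorem}

We keep the notation $U\mu$ for this solution. Note that, by (C) in
$\{\psi<s\}$, whenever $U\mu$ exists,
\begin{equation}\label{linear}
|U\mu|\leq s^{-1}\psi\,\sup_{\Omega}|U\mu|\quad\text{if }\
\mu\{\psi<s\}=0 .
\end{equation}

\begin{corollary}\label{pointwise}
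Let $0\leq s<\alpha$ and $\beta=(\alpha-s)/k$. If $t^{s}M_{\mu}(t)$ is
bounded, then, with $N$ depending also on $s$,
$$
|U\mu(x)|\leq N\rho^{\beta}(x)\sup_{t>0}\big(t^{s}M_{\mu}(t)\big)^{1/k}
\leq N\rho^{\beta}(x)\Big(\int_{\Omega}\rho^{s}d\mu\Big)^{1/k}.
$$
\end{corollary}

Proof. We split $\mu$ into layers, following \cite{Kr}, where the bound
by the last expression is proved for $k=n$ in a ball. Assume that
$M_{\mu}(t)\leq t^{-s}$ and put $t_{j}=2^{j}\psi(x)$. Let $\nu_{0}$ be
the restriction of $\mu$ to $\{\psi\leq t_{0}\}$, and $\nu_{j}$,
$j\geq1$, its restriction to $\{t_{j-1}<\psi\leq t_{j}\}$. Only
finitely many $\nu_{j}$ are nonzero. By \eqref{mainest},
$\sup|U\nu_{j}|\leq Nt_{j}^{\beta}$, and then by \eqref{linear},
$|U\nu_{j}(x)|\leq N2^{-j}t_{j}^{\beta}$. By (C),
$U\mu\geq\sum U\nu_{j}$. Since $\beta<1$, the result follows. \qed

\begin{remark}
For finite measures the corollary is an Aleksandrov maximum principle
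with the exponent $\alpha/k=1-(n-1)/(2k)$. This exponent is exact.
Indeed, let $\mu$ be the unit mass at a point $x$ close to
$\partial\Omega$. Theorem \ref{thin} (a), with $t=\rho(x)/4$ and
$\ell=c\sqrt{\rho(x)}$, gives $|U\mu(x)|^{k}\geq c\rho^{\alpha}(x)$.
\end{remark}

We precede the proof of Theorem \ref{main} with three lemmas. They
involve the numbers
$$
\gamma=\frac{2k-n-1}{n-1}\in(0,1],\qquad
a=\frac{n-1}{k-1}=\frac{2}{1+\gamma}\in[1,2),\qquad b=a\gamma\in(0,1].
$$
Observe that
\begin{equation}\label{exponents}
(k-\alpha)\gamma=\alpha-1 .
\end{equation}

\begin{lemma}\label{identity}
Let $p$ be a positive $C^{2}$-function near a point $x\ne0$. Put
$$
\tau=\frac{|x|^{2}}{p},\qquad e=\frac{x}{|x|},\qquad
r=\frac{x\cdot\xi}{|x|^{2}},\qquad h=\frac{p_{\xi}}{p}.
$$
Then $\tau_{\xi}=\tau(2r-h)$ and
$$
\tau_{\xi\xi}-(1-\gamma)\frac{\tau_{\xi}^{2}}{\tau}
=\frac{2}{p}\big(|\xi|^{2}-a(e\cdot\xi)^{2}\big)
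+(1+\gamma)\tau(h-br)^{2}-\frac{\tau}{p}\,p_{\xi\xi}.
$$
\end{lemma}

Proof. We have
$\tau_{\xi\xi}=2|\xi|^{2}/p+\tau(2h^{2}-4rh)-\tau p_{\xi\xi}/p$,
$$
2h^{2}-4rh-(1-\gamma)(2r-h)^{2}=(1+\gamma)(h-br)^{2}-2ar^{2},
$$
and $\tau r^{2}=(e\cdot\xi)^{2}/p$. \qed

\begin{lemma}\label{algebra}
There is $N_{0}=N_{0}(n)$ such that, for every unit vector $e$ and
every $\nu\in(0,1]$,
$$
|\xi|^{2}-(a-\nu)(e\cdot\xi)^{2}+N_{0}\nu^{-1}\xi_{n}^{2}
\succeq\tfrac18\nu|\xi|^{2}.
$$
\end{lemma}

Proof. We may assume that $e$ is in the span of $e_{1}$ and $e_{n}$.
Then $(e\cdot\xi)^{2}\leq(1+\nu/4)\xi_{1}^{2}+5\nu^{-1}\xi_{n}^{2}$.
Also
$$
(a-\nu)(1+\nu/4)\leq a-\nu/2\leq(1-\nu/8)(a-\nu/4).
$$
Hence the difference of the two sides is at least $1-\nu/8$ times the
form
\begin{equation}\label{form}
\big[|\xi'|^{2}-(a-\nu/4)\xi_{1}^{2}\big]+\Lambda\xi_{n}^{2},\qquad
\Lambda=(N_{0}-10)/\nu .
\end{equation}
Let $s_{j}$ be the value of $S_{j}$ at the form in brackets, with
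$s_{0}=1$, $s_{n}=0$. All $|s_{j}|$ are bounded in terms of $n$, and
\begin{equation}\label{sj}
s_{j}=\binom{n-2}{j-1}\Big(\frac{n-1}{j}-a+\frac{\nu}{4}\Big)
\geq\frac{\nu}{4},\qquad1\leq j\leq k-1 .
\end{equation}
The value of $S_{j}$ at \eqref{form} is $s_{j}+\Lambda s_{j-1}$. It is
positive for $1\leq j\leq k$ if $N_{0}$ is large. \qed

\smallskip
The barrier in the next lemma is, roughly speaking, $\tau^{\gamma}$
with its singularity along the normal rounded off. The width of the
rounding at each distance from the boundary is dictated by a given
function $m$.

\begin{lemma}\label{barrier}
Let $0\in\partial\Omega$, let $e_{n}$ be the inner normal there, and
let $L\geq1$. Let $m\geq0$ be a nonincreasing function on $(0,\infty)$
with integral $1$. Then there is
$\Psi\in C^{\infty}(\Omega)\cap\Phi^{k}(\Omega)$ with $|\Psi|\leq N$
and the following property. For each $z\in\Omega$ with
$|z|^{2}\leq L\psi(z)$ there are $0<t\leq\ell$ and $\lambda>0$ such
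that
\begin{equation}\label{b1}
z+\bar E_{\ell,t}\subset\{x\in\Omega:\psi(x)>\psi(z)/2\},
\end{equation}
\begin{equation}\label{b2}
D^{2}\Psi\succeq\lambda D^{2}Q_{\ell,t}\quad\text{in }z+\bar E_{\ell,t},
\end{equation}
\begin{equation}\label{b3}
\lambda^{k}\geq c\,t\ell^{2\alpha-2}m^{\alpha}(\psi(z)/2).
\end{equation}
Here $N$ and $c$ depend only on $n$, $k$, $\Omega$, and $L$.
\end{lemma}

Proof. {\em Step 1: definition of $\Psi$.} Put $p=\psi+\kappa|x|^{2}$
and use the notation of Lemma \ref{identity}. Then $\tau\leq1/\kappa$
and $p\leq P$ in $\Omega$, where $P$ depends only on $k$ and $\Omega$.
Take $\eta\in(0,\gamma/2]$ and $K\geq1$, to be fixed in Steps 2 and 3,
and for $0<s\leq P$ set
$$
\delta(s)=(KP)^{\gamma}\Big(\frac{s}{P}\Big)^{\eta}
+\int_{0}^{\infty}\frac{m(s')\,ds'}{\cosh(\eta\ln(s/s'))},\qquad
\sigma(s)=\delta^{1/\gamma}(s).
$$
(Slowly varying majorants of this kind are familiar in harmonic
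analysis as Tao's frequency envelopes.) We have
\begin{equation}\label{slow}
|s\delta'|\leq\eta\delta,\qquad
|s\sigma'|+|s^{2}\sigma''|\leq N(n,k)\eta\sigma,\qquad\sigma(s)\geq Ks,
\end{equation}
\begin{equation}\label{bounded}
\delta\leq(KP)^{\gamma}+1,\qquad
\int_{0}^{P}\delta(s)\,\frac{ds}{s}\leq\frac{(KP)^{\gamma}+\pi}{\eta}.
\end{equation}
With $\varepsilon=\gamma/k$ define
$$
F(\tau,\sigma)=2(\tau+\sigma)^{\gamma}
-\sigma^{\varepsilon}(\tau+\sigma)^{\gamma-\varepsilon},\qquad
\Psi=F(\tau,\sigma(p))-\int_{0}^{p}\delta(s)\,\frac{ds}{s}.
$$
Below $\delta$, $\sigma$, and their derivatives are evaluated at $p$,
and
$$
T=\tau+\sigma,\qquad\theta=\tau/T,\qquad
\omega=(\sigma/T)^{\varepsilon}.
$$
Since $\varepsilon\leq1/2$, we have
$\sigma/T\leq\omega^{2}\leq\omega\leq1$. Differentiation gives
\begin{equation}\label{F1}
\gamma T^{\gamma-1}\leq F_{\tau}\leq2\gamma T^{\gamma-1},\qquad
F_{\tau\tau}=-(1-\gamma)\frac{F_{\tau}}{T}
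+\varepsilon(\gamma-\varepsilon)\omega T^{\gamma-2},
\end{equation}
\begin{equation}\label{F2}
|\sigma F_{\sigma}|+|\sigma^{2}F_{\sigma\sigma}|
+T|\sigma F_{\tau\sigma}|\leq N(n,k)\,\omega T^{\gamma}.
\end{equation}

{\em Step 2: the Hessian of $\Psi$.} In this step the constants depend
only on $n$ and $k$. Write $\Psi_{\xi\xi}=J_{1}+J_{2}+J_{3}
+F_{\sigma}\sigma'p_{\xi\xi}$, where
$$
J_{1}=F_{\tau}\tau_{\xi\xi}+F_{\tau\tau}\tau_{\xi}^{2},\qquad
J_{2}=(\delta-p\delta')h^{2}-\frac{\delta}{p}\,p_{\xi\xi},
$$
$$
J_{3}=2F_{\tau\sigma}\sigma'\tau_{\xi}p_{\xi}
+\big(F_{\sigma\sigma}(\sigma')^{2}+F_{\sigma}\sigma''\big)p_{\xi}^{2}.
$$
Put $R(\xi)=|\xi|^{2}-a(e\cdot\xi)^{2}$. By \eqref{F1}, the inequality
$T\geq\tau$, and Lemma \ref{identity},
$$
J_{1}\geq\frac{2F_{\tau}}{p}R(\xi)
+c\,\omega T^{\gamma}\big[\theta(h-br)^{2}+\theta^{2}(2r-h)^{2}\big]
-\frac{\tau F_{\tau}}{p}\,p_{\xi\xi}.
$$
Next, $\delta-p\delta'\geq\delta/2$ and
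$\delta=(1-\theta)^{\gamma}T^{\gamma}\geq(1-\theta)T^{\gamma}$.
Because $0<b\leq1$,
$$
\theta(h-br)^{2}+\theta^{2}(2r-h)^{2}+(1-\theta)h^{2}
\geq c(\theta r^{2}+h^{2}).
$$
To see this, use the first two terms if $\theta\geq1/2$, and the first
and the third ones otherwise. Finally, by \eqref{slow} and \eqref{F2},
$$
|J_{3}|\leq N\eta\,\omega T^{\gamma}\big(\theta|2r-h|\,|h|+h^{2}\big)
\leq N\eta\,\omega T^{\gamma}(\theta r^{2}+h^{2}),
$$
$$
A:=\tau F_{\tau}+\delta-p\sigma'F_{\sigma}
\geq(\gamma\theta+1-\theta-N\eta)T^{\gamma}.
$$
We can therefore fix $\eta=\eta(n,k)$ so small that
$A\geq cT^{\gamma}$ and
\begin{equation}\label{hess1}
\Psi_{\xi\xi}\geq\frac{2F_{\tau}}{p}R(\xi)
+c\,\omega T^{\gamma}(\theta r^{2}+h^{2})-\frac{A}{p}\,p_{\xi\xi}.
\end{equation}

{\em Step 3: strict $k$-convexity.} The constants in this step do not
depend on $K$. By \eqref{kappa},
$-p_{\xi\xi}\succeq2\kappa|\xi|^{2}$. Since $Dp(0)=|D\psi(0)|e_{n}$ and
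$|Dp(x)-Dp(0)|\leq N|x|\leq N\sqrt p$, we have
$$
\xi_{n}^{2}/p^{2}\leq N(h^{2}+|\xi|^{2}/p).
$$
Also $\theta r^{2}=(e\cdot\xi)^{2}/(Tp)$. Hence \eqref{hess1} and
\eqref{F1} imply that, for some $c_{1}\in(0,1]$,
$$
\Psi_{\xi\xi}\succeq\frac{2F_{\tau}}{p}\Big[|\xi|^{2}
-(a-c_{1}\omega)(e\cdot\xi)^{2}
+2c_{1}\omega\frac{T}{p}\,\xi_{n}^{2}\Big].
$$
Here $\omega^{2}T\geq\sigma\geq Kp$. Fix $K\geq N_{0}/c_{1}^{2}$. Then
half of the last term suffices to apply Lemma \ref{algebra} with
$\nu=c_{1}\omega$, and we obtain
\begin{equation}\label{hess2}
\Psi_{\xi\xi}\succeq c\,\omega T^{\gamma}
\Big(\frac{|\xi|^{2}}{Tp}+\frac{\xi_{n}^{2}}{p^{2}}\Big)
\quad\text{in }\Omega .
\end{equation}
Thus $\Psi$ is $k$-convex. Now that $\eta$ and $K$ are fixed,
\eqref{bounded} shows that $T\leq N$ and $|\Psi|\leq N$.

{\em Step 4: the ellipsoid.} Mark values at $z$ with the subscript $0$.
We have $\psi_{0}\leq p_{0}\leq(1+\kappa L)\psi_{0}$. With a small
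$c_{2}\in(0,1/2]$ set
$$
t=c_{2}p_{0},\qquad\ell=c_{2}\sqrt{T_{0}p_{0}}.
$$
Then $t\leq\ell$, since $T\geq p$. Extend $\psi$ smoothly to $\bR^{n}$.
As $D\psi(0)=Dp(0)$ is parallel to $e_{n}$, in $z+\bar E_{\ell,t}$ we
have
$$
|\psi-\psi_{0}|+|p-p_{0}|\leq N\big(t+(|z|+\ell)\ell\big)
\leq Nc_{2}\psi_{0}.
$$
Fix $c_{2}$ so that this is less than $\psi_{0}/2$. The ellipsoid then
does not meet $\partial\Omega$, and \eqref{b1} holds. In it $p$ is
comparable to $p_{0}$ and, by \eqref{slow}, $\sigma$ is comparable to
$\sigma_{0}$. Furthermore, $Tp=|x|^{2}+p\sigma$, and
$(|x|^{2}+p_{0}\sigma_{0})^{1/2}$ differs from $(T_{0}p_{0})^{1/2}$ by
at most $\ell$. So $T$ and $\omega$ are comparable to $T_{0}$ and
$\omega_{0}$, and \eqref{hess2} gives \eqref{b2} with
$\lambda=c\,\omega_{0}T_{0}^{\gamma}$. By \eqref{exponents},
$$
\lambda^{k}=c\,\sigma_{0}^{\gamma}T_{0}^{(k-1)\gamma}
=c\,\sigma_{0}^{\gamma}T_{0}^{(\alpha-1)\gamma}T_{0}^{\alpha-1}
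\geq c\,\delta_{0}^{\alpha}T_{0}^{\alpha-1}.
$$
Restricting the integral in the definition of $\delta$ to
$(\psi_{0}/4,\psi_{0}/2)$, we find that
$\delta_{0}\geq cp_{0}m(\psi_{0}/2)$. Since
$p_{0}^{\alpha}T_{0}^{\alpha-1}\geq t\ell^{2\alpha-2}$, we arrive at
\eqref{b3}. \qed

\smallskip
{\bf Proof of Theorem \ref{main}.} Put
$$
[\mu]=\Big(\int_{0}^{\infty}\mu\{\psi>t\}^{1/\alpha}dt\Big)^{\alpha}.
$$
This quantity is comparable to $I^{\alpha}(\mu)$ and is homogeneous of
degree one. By Minkowski's inequality,
\begin{equation}\label{super}
[\nu_{1}]+\dots+[\nu_{j}]\leq[\nu_{1}+\dots+\nu_{j}].
\end{equation}
Fix $s\in(0,\max\psi)$. Let $N_{s}$ be the supremum of
$\sup|U\nu|^{k}/[\nu]$ over the nonzero measures $\nu$ supported in
$\{\psi\geq s\}$. The main task is to bound $N_{s}$ independently of
$s$.

{\em Step 1: $N_{s}$ is finite.} We shall twice use the following
observation. Let $u=U\nu$, $\min u=-1$, and let $\Psi\in C(\Omega)$
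have oscillation less than $1/2$. Then $u-\Psi$ attains its minimum
over $\Omega$ at a point of the compact set
$$
H=\{u\leq-1/2\}.
$$
Now let $\nu$ be supported in $\{\psi\geq s\}$ and take for $\Psi$ a
small multiple of $|x|^{2}$. By \eqref{linear},
$H\subset\{\psi\geq s/2\}$. Theorem \ref{thin} (b), used in the ball of
radius $cs$ about the minimum point, bounds $\nu(\Omega)$ from below by
a positive number independent of $\nu$. As
$[\nu]\geq s^{\alpha}\nu(\Omega)$, we get $N_{s}<\infty$.

{\em Step 2: a nearly extremal solution has few peaks.} This step is in
the spirit of the concentration-compactness method of P.-L.~Lions.
Choose $\mu$ supported in $\{\psi\geq s\}$ so that, for $u=U\mu$,
\begin{equation}\label{extremal}
\min u=-1,\qquad[\mu]\leq2/N_{s}.
\end{equation}
For $x\in H$ consider the nonpositive $k$-convex function
$$
q(y)=-\frac{\psi(y)+\kappa|y-x|^{2}}{4\psi(x)}
$$
and the open set $D_{x}=\{u<q\}$. This set contains $x$, has compact
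closure in $\Omega$, and lies in the ball about $x$ of radius
$r(x)=2\sqrt{\psi(x)/\kappa}$. Let $\nu_{x}$ be the restriction of
$\mu$ to $D_{x}$. By (C), $q+U\nu_{x}\leq u$ in $D_{x}$, whence
$U\nu_{x}(x)\leq-1/4$ and
$$
[\nu_{x}]\geq4^{-k}/N_{s}\geq\tfrac12\,4^{-k}[\mu].
$$
In view of \eqref{super}, at most $2\cdot4^{k}$ of the balls
$B_{r(x)}(x)$, $x\in H$, can be pairwise disjoint.

Select $z_{1},z_{2},\ldots\in H$ successively. Each time take a point
with the smallest $r$ among those whose balls miss the balls already
selected; such points form a compact set. The process stops after at
most $2\cdot4^{k}$ steps. Given $x\in H$, let $z_{i}$ be the first
selected point whose ball meets that of $x$. Then $r(z_{i})\leq r(x)$,
so that $\psi(z_{i})\leq\psi(x)$ and $|x-z_{i}|\leq2r(x)$. Let $y_{i}$
be a point of $\partial\Omega$ nearest to $z_{i}$. We conclude that,
with $L=L(k,\Omega)$,
\begin{equation}\label{peaks}
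\min_{i}|x-y_{i}|^{2}\leq L\psi(x)\quad\text{for all }x\in H.
\end{equation}

{\em Step 3: the uniform bound.} Put
$m(t)=(\mu\{\psi>t\}/[\mu])^{1/\alpha}$. Let $\Psi_{i}$ be the function
from Lemma \ref{barrier} with $y_{i}$ as the origin. Set
$\Psi=c_{3}\sum_{i}\Psi_{i}$, where $c_{3}=c_{3}(k,\Omega)$ makes the
oscillation of $\Psi$ less than $1/2$. Let $z\in H$ be a minimum point
of $u-\Psi$. By \eqref{peaks}, Lemma \ref{barrier} applies at $z$ to
one of the $\Psi_{i}$, and the other summands are $k$-convex. Theorem
\ref{thin} (b) and \eqref{b1}--\eqref{b3} now give
$$
(c_{3}\lambda)^{k}\leq Nt\ell^{2\alpha-2}\mu\{\psi>\psi(z)/2\}
=Nt\ell^{2\alpha-2}m^{\alpha}(\psi(z)/2)[\mu]\leq N\lambda^{k}[\mu].
$$
Hence $[\mu]\geq c$, and $N_{s}\leq N$ by \eqref{extremal}. This proves
\eqref{mainest} for all measures with compact support.

{\em Step 4: general measures.} Let $\nu_{j}$ be the restriction of
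$\mu$ to $\{\rho\geq1/j\}$. For $l>j$, by (C) and Step 3,
$$
0\leq U\nu_{j}-U\nu_{l}\leq|U(\nu_{l}-\nu_{j})|
\leq N\Big(\int_{0}^{1/j}M_{\mu}^{1/\alpha}(t)\,dt\Big)^{\alpha/k}.
$$
Thus $U\nu_{j}$ converge uniformly in $\bar\Omega$. The limit satisfies
\eqref{mainest}, is a solution by (B), and is the only one by (C). \qed

\section{The case of measures concentrated in a cone}\label{sec3}

For $y\in\partial\Omega$ and $L\geq1$ put
$C_{L}(y)=\{x\in\Omega:|x-y|\leq L\rho(x)\}$. Fix a point
$x^{0}\in\Omega$. In the following theorem nothing is assumed about the
boundary values of $u$.

\begin{theorem}\label{converse}
Let $u\in\Phi^{k}(\Omega)$, $u\leq0$, and let $\nu$ be the restriction
of $\mu_{k}[u]$ to $C_{L}(y)$. Then
$$
I(\nu)\leq N|u(x^{0})|^{k/\alpha},
$$
where $N$ depends only on $n$, $k$, $\Omega$, $L$, and $x^{0}$.
\end{theorem}

Combining this with Theorem \ref{main}, we get a complete answer for
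measures in a cone.

\begin{corollary}\label{cone}
A measure $\mu$ concentrated in $C_{L}(y)$ is the Hessian measure of a
nonpositive $k$-convex function if and only if $I(\mu)<\infty$. In that
case $\sup|U\mu|$ is comparable to $I^{\alpha/k}(\mu)$.
\end{corollary}

\begin{corollary}\label{growth}
For a nonincreasing function $M:(0,\infty)\to[0,\infty)$ the following
are equivalent:

(i) $\int_{0}^{1}M^{1/\alpha}(t)\,dt<\infty$;

(ii) for each $\mu$ with $M_{\mu}\leq M$, the equation $\mu_{k}[u]=\mu$
has a $k$-convex solution in $C(\bar\Omega)$ vanishing on
$\partial\Omega$;

(iii) for each such $\mu$, it has a nonpositive $k$-convex solution.
\end{corollary}

Proof. Only (iii)$\Rightarrow$(i) is left to check. Take $R$ so small
that, on a segment of length $R$ of the inner normal at $y$, we have
$\rho(x)=|x-y|$. This segment lies in $C_{1}(y)$ and carries a measure
with $M_{\mu}(t)=M(t+)-M(R+)$ for $t<R$. Apply Corollary \ref{cone} to
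it. \qed

\begin{remark}\label{log}
Consider a weight equal to $\rho^{\alpha}\ln^{q}(1/\rho)$ for small
$\rho$. If $q>\alpha-1$, its integrability implies \eqref{crit} by
H\"older's inequality. If $q\leq\alpha-1$, its integrability does not
guarantee a nonpositive solution. Indeed, in the above proof one can
take $M(t)=(t\ln(1/t)\ln\ln(1/t))^{-\alpha}$ for small $t$.
\end{remark}

\begin{remark}
For an individual measure spread along the boundary, \eqref{crit} need
not hold. For instance, the Hessian measure of $-\psi^{\varepsilon}$,
$0<\varepsilon<1$, has $M_{\mu}(t)$ of order $t^{-k(1-\varepsilon)}$.
\end{remark}

The theorem rests on the following Harnack inequality, in which the
same exponent $\gamma$ appears as in Lemma \ref{barrier}.

\begin{lemma}\label{ball}
Let $u\leq0$ be $k$-convex near the closure of $B_{R}(Re_{n})$. Then in
this ball
$$
|u(x)|\geq|u(0)|\Big(1-N(n,k)\Big(\frac{|x|^{2}}{Rx_{n}}\Big)^{\gamma}
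\Big).
$$
\end{lemma}

Proof. We use Lemma \ref{identity} with $p=x_{n}$ and put
$W=\tau^{\gamma}+Kx_{n}^{\gamma}$. We claim that
$D^{2}W\notin\Gamma_{k}$ in $\{x_{n}>0\}$ if $K=K(n,k)$ is large.

If $\gamma=1$, then $k=n$, and $\det D^{2}W=0$ because $W$ is
homogeneous of degree one. Let $\gamma<1$ and put $\zeta=x_{n}/|x|$. We
have
$$
\Delta W\leq N|x|^{\gamma-2}-K\gamma(1-\gamma)x_{n}^{\gamma-2}<0
\quad\text{if }\zeta^{2}\geq1/2
$$
and $K$ is large. If $\zeta^{2}<1/2$, restrict $W_{\xi\xi}$ to the
hyperplane $\Pi=\{\xi:h=br\}$. Since $x_{n}=\zeta^{2}\tau$, Lemma
\ref{identity} gives on $\Pi$
$$
W_{\xi\xi}=\frac{2\gamma\tau^{\gamma}}{|x|^{2}}
\big[|\xi|^{2}-(a+K'\zeta^{2\gamma})(e\cdot\xi)^{2}\big],\qquad
K'=\tfrac12K(1-\gamma)b^{2}.
$$
The vector $e_{n}-b\zeta e$ is normal to $\Pi$. Hence the projection of
$e$ on $\Pi$ has squared length
$$
\frac{1-\zeta^{2}}{1-\zeta^{2}+\zeta^{2}(1-b)^{2}}\geq1-\zeta^{2}.
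$$
So, if $K'\geq2a$, the form in brackets is
$|\xi|^{2}-(v\cdot\xi)^{2}$, where $v\in\Pi$ and
$|v|^{2}\geq a(1+2\zeta^{2})(1-\zeta^{2})\geq a$. As in \eqref{sj}, the
value of $S_{k-1}$ at this form is
$\binom{n-2}{k-2}(a-|v|^{2})\leq0$. The claim follows from (A).

On the boundary of the ball, except at the origin, $\tau=2R$ and
$W\geq(2R)^{\gamma}$. Also $W\geq0$, and $u$ is continuous at the
origin. By (E), $u\leq u(0)+|u(0)|(2R)^{-\gamma}W$. Finally,
$W\leq(1+K)\tau^{\gamma}$. \qed

\smallskip
{\bf Proof of Theorem \ref{converse}.} By Lemma \ref{harnack} for
balls, $|u|$ is bounded on each compact subset of $\Omega$ by a
multiple of $|u(x^{0})|$. We may therefore assume that $u(x^{0})=-1$.
Then $|u|$ and, by \eqref{local}, $\mu_{k}[u]$ are bounded on compact
sets independently of $u$.

Let $y=0$, let $e_{n}$ be the inner normal, and take $R=R(\Omega)$ such
that $B_{2R}(2Re_{n})\subset\Omega$. Put $\phi(s)=|u(se_{n})|$. For
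$0<s\leq R$ we apply Lemma \ref{ball} with the origin moved to
$se_{n}$. First, for a small $s_{1}=s_{1}(k,\Omega)\leq R$ and all
$s\leq s_{1}$, it gives $\phi(s)\leq2\phi(s_{1})\leq N$. After that it
gives
\begin{equation}\label{down}
|u(x)|\geq\phi(s)-N_{1}
\Big(\frac{|x-se_{n}|^{2}}{x_{n}-s}\Big)^{\gamma}
\quad\text{if }\ 0<\frac{|x-se_{n}|^{2}}{x_{n}-s}<2R,\ \ s\leq s_{1}.
\end{equation}
In particular, for $t\leq s_{1}$,
\begin{equation}\label{lambda}
N_{1}t^{\gamma}\leq\lambda(t):=\phi(t)-\phi(t/4)+2N_{1}t^{\gamma}
\leq N .
\end{equation}

Set
$$
\ell=8Lt+c_{4}\sqrt{t\lambda^{1/\gamma}(t)},\qquad E=E_{\ell,t/4}.
$$
Choose $c_{4}$ and $s_{0}\leq s_{1}$ so small that
$16\ell^{2}/t+2t<2R$ for $t\leq s_{0}$. For $x\in te_{n}+2E$ and
$s=t/4$, the fraction in \eqref{down} is positive and at most
$16\ell^{2}/t+2t$, which by \eqref{lambda} is at most
$N\lambda^{1/\gamma}(t)$. Hence $te_{n}+2E\subset\Omega$ and, for a
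suitable $N_{2}$,
$$
v:=u+\phi(t/4)-N_{2}\lambda(t)\leq0\quad\text{in }te_{n}+2E .
$$
At the center $|v(te_{n})|\leq N\lambda(t)$. Theorem \ref{thin} (a) and
\eqref{exponents} yield
\begin{equation}\label{piece}
\mu_{k}[u](te_{n}+\tfrac12E)\leq Nt^{-1}\ell^{2-2\alpha}\lambda^{k}(t)
\leq Nt^{-\alpha}\lambda^{\alpha}(t).
\end{equation}

Near the origin $\rho(x)\leq x_{n}+N|x|^{2}$. So, after decreasing
$s_{0}$, we have $|x|\leq2Lx_{n}$ for $x\in C_{L}(0)$ with
$|x|\leq s_{0}$. Put $t_{j}=4^{-j/24}s_{0}$, $j\geq0$, and let
$\nu_{j}$ be the restriction of $\nu$ to
$\{|x|\leq s_{0},\ t_{j+1}<x_{n}\leq t_{j}\}$. Since
$4^{-1/24}>15/16$, the measure $\nu_{j}$ is concentrated in the
ellipsoid from \eqref{piece} with $t=t_{j}$. It is also concentrated in
$\{\rho\leq2Lt_{j}\}$. Therefore $I(\nu_{j})\leq N\lambda(t_{j})$. As
$t_{j}/4=t_{j+24}$, the series $\sum\lambda(t_{j})$ telescopes:
$$
\sum_{j\geq0}\lambda(t_{j})\leq24\sup_{(0,s_{0}]}\phi
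+2N_{1}\sum_{j\geq0}t_{j}^{\gamma}\leq N .
$$
The rest of $\nu$ lies in the compact set $\{\rho\geq s_{0}/L\}$, and
its mass is at most $N$. Since $1/\alpha<1$, the functional $I$ is
countably subadditive, and $I(\nu)\leq N$. \qed

\section{Equations of low order}\label{sec4}

Solutions may now be unbounded. We understand the zero boundary
condition as in the Riesz decomposition of subharmonic functions.

\begin{theorem}\label{low}
Let $2k\leq n+1$.

(a) If $\int_{\Omega}\rho\,d\mu<\infty$, then there is
$u\in\Phi^{k}(\Omega)$ with $\mu_{k}[u]=\mu$ whose least harmonic
majorant is zero, and
$$
\int_{\Omega}|u|^{k}dx\leq N\int_{\Omega}\rho\,d\mu .
$$

(b) For every $s>1$ there is a locally bounded $f\geq0$ with
$\int_{\Omega}\rho^{s}f\,dx<\infty$ such that no nonpositive
$u\in\Phi^{k}(\Omega)$ satisfies $\mu_{k}[u]\geq f\,dx$.
\end{theorem}

Together with Corollary \ref{pointwise} and Remark \ref{log}, this
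describes the admissible power weights for all orders.

\begin{corollary}
Let $2\leq k\leq n$ and $s\geq0$. Every measure with
$\int_{\Omega}\rho^{s}d\mu<\infty$ is the Hessian measure of a
nonpositive $k$-convex function in $\Omega$ if and only if
$$
s\leq1\qquad\text{or}\qquad s<k-\frac{n-1}{2}.
$$
\end{corollary}

For part (b) we replace the vertex of the cone in Section \ref{sec3}
with a submanifold of $\partial\Omega$ of dimension $n+1-2k$. Write
$x=(z,y)$, where $z\in\bR^{n+1-2k}$, $y=(y',x_{n})$, and
$y'\in\bR^{2k-2}$.

\begin{lemma}\label{wedge}
For each $\eta>0$ there is $\varepsilon\in(0,1)$ such that the function
$$
V=x_{n}^{-\eta}\Big(\Big(\frac{x_{n}}{|y|}\Big)^{\varepsilon}
-\frac12\Big)
$$
satisfies $-D^{2}V\notin\bar\Gamma_{k}$ in $\{x_{n}>0\}$.
\end{lemma}

Proof. By homogeneity we may take $x_{n}=1$. Put $r=|y'|$. On the
hyperplane $\{x_{n}=1\}$ we have $-V=1/2-(1+r^{2})^{-\varepsilon/2}$.
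Up to a common positive factor, the Hessian of this restriction has the
eigenvalue $1$ of multiplicity $2k-3$, the eigenvalue
$1-(2+\varepsilon)r^{2}/(1+r^{2})$, and zeros. The value of $S_{k-1}$
at these numbers is
$$
\binom{2k-3}{k-2}\frac{2-\varepsilon r^{2}}{1+r^{2}}.
$$
By (A), this settles the case $\varepsilon r^{2}>2$.

Let $\varepsilon r^{2}\leq2$ and put $g=(x_{n}/|y|)^{\varepsilon}$. At
$x_{n}=1$ the first and second derivatives of $g$ are $O(\varepsilon)$
uniformly in $r$. Also
$1\geq g\geq(1+2/\varepsilon)^{-\varepsilon/2}\to1$ as
$\varepsilon\downarrow0$. Hence
$\Delta V=\eta(\eta+1)(g-1/2)+O(\varepsilon)>0$ for small
$\varepsilon$. \qed

\smallskip
{\bf Proof of Theorem \ref{low}.} (a) Write $\mu=\sum_{i\geq1}\nu_{i}$,
where $\nu_{1}+\dots+\nu_{j}$ is the restriction of $\mu$ to
$\{\rho\geq1/j\}$. For $i\leq j$ let $f_{ji}$ be the mollification of
$\nu_{i}$ with radius $1/(2j)$. It has the same mass as $\nu_{i}$, and
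$\int\rho f_{ji}\,dx\leq2\int\rho\,d\nu_{i}$. The densities
$f_{j}=2/j+\sum_{i\leq j}f_{ji}$ converge to $\mu$ weakly in $\Omega$.
For $u_{j}=U(f_{j}\,dx)$, Lemma \ref{blocki} with $v=-\psi$ gives
\begin{equation}\label{Lk}
\int_{\Omega}|u_{j}|^{k}dx\leq N\int_{\Omega}\rho f_{j}\,dx .
\end{equation}
Being subharmonic, the $u_{j}$ have a subsequence converging in
$L_{1,\rm loc}$. By (B), its limit $u\leq0$ is a $k$-convex solution,
and it satisfies the required estimate.

To identify the least harmonic majorant, fix $l$ and for $j>l$ split
$$
f_{j}=f_{j}'+f_{j}'',\qquad f_{j}'=1/j+\sum_{i\leq l}f_{ji}.
$$
By (C), the corresponding solutions satisfy
$u_{j}\geq u_{j}'+u_{j}''$. We use Reilly's formula \cite{Re},
$$
k\int_{\Omega}S_{k}(D^{2}u_{j}')\,dx
=\int_{\partial\Omega}|Du_{j}'|^{k}H_{k-1}\,dS,
$$
where $H_{k-1}\geq c$ is the $(k-1)$th elementary symmetric function of
the principal curvatures. It shows that the integrals
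$\int_{\Omega}\Delta u_{j}'\,dx=\int_{\partial\Omega}|Du_{j}'|\,dS$ are
bounded in $j$. Passing to a further subsequence, we get
$u\geq-G+u''$. Here $G$ is the classical Green potential of a finite
measure, $u''$ is subharmonic, and, as in \eqref{Lk},
$$
\int_{\Omega}|u''|^{k}dx\leq N\int_{\{\rho<1/l\}}\rho\,d\mu .
$$
If $h\geq u$ is harmonic, then $u''-h$ is a subharmonic minorant of a
Green potential, so that $u''\leq h$. Letting $l\to\infty$, we obtain
$h\geq0$.

(b) Take $\eta>0$ with $2k\eta<s-1$, take $\varepsilon$ from Lemma
\ref{wedge}, and put $\theta=2^{-1/\varepsilon}$. Let $\Sigma$ be a
smooth compact submanifold of $\partial\Omega$, without boundary, of
dimension $n+1-2k$. A point or a small sphere in a coordinate patch
will do. Let $\rho_{\Sigma}=\dist(\cdot,\Sigma)\geq\rho$, and set
$$
f=\rho^{-2k(1+\eta)}\quad\text{where }\rho>\tfrac12\theta\rho_{\Sigma},
\qquad f=0\quad\text{elsewhere}.
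$$
The volume of $\{\rho_{\Sigma}<r\}$ is $O(r^{2k-1})$, and therefore
$\int\rho^{s}f\,dx<\infty$.

Next, introduce
$$
v=\rho^{-\eta}\Big(\Big(\frac{\rho}{\rho_{\Sigma}}\Big)^{\varepsilon}
-\frac12\Big),\qquad
D=\{x\in\Omega:\rho>\theta\rho_{\Sigma},\ \rho_{\Sigma}<r_{0}\}.
$$
For small $r_{0}$ the function $v$ is smooth in $D$, and
$-D^{2}v\notin\bar\Gamma_{k}$ there. Indeed, given $x\in D$, put the
origin at the nearest point of $\Sigma$. Choose the coordinates $z$
tangent to $\Sigma$ and $e_{n}$ along the inner normal to
$\partial\Omega$. Let $r=\rho_{\Sigma}(x)$. For small $r$, the point
$x/r$ belongs to the compact set
$\{z=0,\ |y|=1,\ x_{n}\geq\theta/2\}$. Near this set, as
$r\downarrow0$, the functions $r^{-1}\rho(r\,\cdot)$ and
$r^{-1}\rho_{\Sigma}(r\,\cdot)$ tend in $C^{2}$ to $x_{n}$ and $|y|$,
uniformly with respect to the point of $\Sigma$. Hence
$r^{\eta}v(r\,\cdot)\to V$ in $C^{2}$ there. Our assertion now follows
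from Lemma \ref{wedge}, because the complement of $\bar\Gamma_{k}$ is
open.

Suppose that $u\in\Phi^{k}(\Omega)$, $u\leq0$, and
$\mu_{k}[u]\geq f\,dx$. For $x\in D$, the ball $B_{\rho(x)/4}(x)$ lies
in $\{\rho>\theta\rho_{\Sigma}/2\}$. So \eqref{local} gives
$u\leq-c\rho^{-2\eta}$ in $D$, with $c$ depending also on $\eta$. For
$\Lambda>0$ put
$$
W=\Lambda\big((\theta r_{0})^{-\eta}-v\big).
$$
On $\partial D\setminus\Sigma$ we have $W\geq0$, while $u-W\to-\infty$
as $x\in D$ approaches $\Sigma$. By (E), $u\leq W$ in $D$. Since
$\Lambda$ is arbitrary, $u=-\infty$ on the open set
$D\cap\{v>(\theta r_{0})^{-\eta}\}$. This set is not empty, because
$v=\rho^{-\eta}/2$ near $\Sigma$ on the inner normals issuing from
$\Sigma$. This contradicts the local integrability of $u$. \qed

\end{document}
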